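# The free subarrangements of the Coxeter arrangements of types B and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which signed-graphic arrangements are free. A subarrangement of $B_n$ is free if and only if none of its localizations is a thick circuit, a whirl, or one of three arrangements of rank at most 4. Every free subarrangement is inductively free, and freeness can be decided in polynomial time. The main tool is a variant of Slofstra's combinatorial Peterson translation that applies to arbitrary sets of roots. No computer calculations are used.

## 1. Introduction

Let $B_n$ be the arrangement of the hyperplanes $x_i=0$ and $x_i=\pm x_j$ in $\mathbb C^n$. Its subarrangements are the *signed-graphic arrangements*, or *signed graphs* [Za1]. They include all subarrangements of $A_{n-1}$ and $D_n$. The hyperplanes $x_i=0$, $x_i=x_j$ and $x_i=-x_j$ are called loops, positive edges and negative edges.

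By Stanley's theorem, a subarrangement of $A_{n-1}$ is free exactly when its graph is chordal [ER, Theorem 3.3]. The corresponding problem for $B_n$, and even for $D_n$, has remained open since the 1994 work of Edelman and Reiner; see [STT, TT]. The best previous results treat the following classes.

- Edelman and Reiner [ER] characterized freeness when all positive edges are present. Bailey [Ba] treated some further families.
- Suyama, Torielli and Tsujie [STT] characterized freeness when all loops are present and every negative edge is parallel to a positive one. Torielli and Tsujie [TT] removed the second hypothesis.
- Ideals of the root poset are free [ABCHT]. Slofstra [Sl] characterized the free coconvex sets of roots, with computer assistance.
- Zaslavsky [Za2] characterized the supersolvable signed graphs.
- Liang and Wang [LW] characterized freeness for arrangements with a regular matroid. Liang, Wang and Zhou [LWZ] proved that signed graphs with a nice partition are free, which gives Terao's conjecture for that subclass.

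We solve the general problem. We identify a hyperplane with its linear form, up to a scalar. A *flat* of an arrangement is the set of its forms lying in some linear subspace, so the flats are the localizations. An *obstruction* is a signed graph of one of the following three kinds.

**Thick circuits $C_{r,j}$, $r\ge3$.** The forms are partitioned into $j$ triples, each of rank 2, and $r+1-2j$ singletons. Let $U_1,\dots,U_s$ be the spans of the parts. We require that, up to a scalar, there is exactly one nontrivial relation
$$\beta_1+\dots+\beta_s=0,\qquad \beta_i\in U_i .$$
Every $\beta_i$ must be nonzero, and the $\beta_i$ belonging to a triple must not be proportional to a member of that triple. Equivalently, the circuits are the triples and the sets obtained from the whole arrangement by omitting one member of each triple. Thus $C_{r,0}$ is a circuit of rank $r$.

**Whirls $W_r$, $r\ge3$.** There are linearly independent *spokes* $s_1,\dots,s_r$ and linearly independent *rim* forms
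$$\rho_i=a_is_i+b_is_{i+1},\qquad a_ib_i\neq0,\quad i\in\mathbb Z/r .$$
If the rim is instead dependent, the arrangement is called a *wheel*. The rim of a wheel is both a circuit and a flat.

**Three sporadic graphs**, up to signed permutations of the coordinates:
$$\begin{aligned}
S_1&=\{x_2,\ x_3,\ x_2-x_3,\ x_1\pm x_2,\ x_1\pm x_3\},\\
S_2&=\{x_1+x_2,\ x_1+x_3,\ x_2+x_3,\ x_1\pm x_4,\ x_2\pm x_4,\ x_3\pm x_4\},\\
S_3&=\{x_1,\ x_2,\ x_3,\ x_4,\ x_1\pm x_2,\ x_3\pm x_4,\ x_1-x_3,\ x_1-x_4,\ x_2-x_3,\ x_2+x_4\}.
\end{aligned}$$

Being a thick circuit or a whirl depends only on the matroid.

**Theorem A.** *For $G\subseteq B_n$ the following are equivalent.*

1. *$G$ is free.*
2. *$G$ is inductively free.*
3. *The characteristic polynomial of every flat of $G$ has only integer roots.*
4. *No flat of $G$ is an obstruction.*

**Corollary B.** *Let $\mathcal A$ be an arrangement over any field whose matroid is that of some $G\subseteq B_n$. Then $\mathcal A$ is free if and only if $G$ is. In particular, Terao's conjecture, that freeness is determined by the matroid, holds for all signed-graphic matroids.*

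**Corollary C.** *Freeness of $G\subseteq B_n$ can be decided, and the exponents computed, in time polynomial in $n$.*

Several of the obstructions were known to be non-free. Circuits are classical, $S_1$ is covered by [ER], and $S_3$ and one family of signed graphs realizing the whirls occur in [TT]. The new content is that the list is complete, that is, the implication (4)⇒(2).

**Method.** Slofstra [Sl] compresses a set of positive roots along the root strings of one of its members $\alpha$. This *Peterson translation* preserves the Ziegler restriction to $\ker\alpha$, so a theorem of Abe and Yoshinaga reduces the comparison of the two arrangements to rank 3. As Slofstra shows, his translation can destroy freeness when the set is not coconvex.

We make two changes. We translate only along roots $x-y$ for which $x+y$ is absent, and we push every string towards $x$, ignoring the positive system. For ordinary graphs this is the Kelmans transformation [Ke]. This translation preserves freeness for every signed graph (Section 4), and so it controls contraction of such edges. Sections 5 and 6 turn this into an induction.

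## 2. Preliminaries

### Arrangements

We use the following standard facts [OT, Chapter 4].

- Flats and products of free arrangements are free. Arrangements of rank at most 2 are free.
- The exponents $\exp\mathcal A$ of a free arrangement, taken as a multiset, are the roots of its characteristic polynomial.
- (Addition–deletion.) For $H\in\mathcal A$, any two of the following imply the third: $\mathcal A$ is free with exponents $\mathbf d\cup\{c+1\}$; $\mathcal A\setminus\{H\}$ is free with exponents $\mathbf d\cup\{c\}$; the restriction $\mathcal A^H$ is free with exponents $\mathbf d$.

An arrangement $\mathcal A$ is *inductively free* if it is empty, or if for some $H$ both $\mathcal A\setminus\{H\}$ and $\mathcal A^H$ are inductively free and $\exp\mathcal A^H\subseteq\exp(\mathcal A\setminus\{H\})$. This property depends only on the matroid.

Flats of ranks 2 and 3 are called *lines* and *planes*. A line is *long* if it has at least three elements. Two elements are *collinear* if they lie on a long line. Put
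$$t(\mathcal A)=\sum_{L\text{ a line}}\binom{|L|-1}{2}.$$
The second Betti number is then
$$b_2(\mathcal A)=\sum_L(|L|-1)=\binom{|\mathcal A|}{2}-t(\mathcal A).\tag{2.1}$$

The *Ziegler restriction* to $H\in\mathcal A$ is $\mathcal A^H$, with each hyperplane counted as many times as it is cut out by members of $\mathcal A\setminus\{H\}$.

**Theorem 2.1** (Ziegler [Zi]; Abe–Yoshinaga [AY, Theorem 5.1 of the arXiv version]). *Let $\mathcal Z$ be the Ziegler restriction of $\mathcal A$ to $H$. There is an integer $\sigma_2(\mathcal Z)$, depending only on $\mathcal Z$, such that*
$$b_2(\mathcal A)-|\mathcal A|+1\ge\sigma_2(\mathcal Z).$$
*Equality holds if and only if every plane of $\mathcal A$ having $H$ as an element is free. The arrangement $\mathcal A$ is free if and only if equality holds and $\mathcal Z$ is free. In that case $\exp\mathcal A=\{1\}\cup\exp\mathcal Z$.*

**Lemma 2.2.** *The characteristic polynomial of an obstruction has a non-integer root.*

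*Proof.* Regard the obstruction as an essential arrangement of rank $r$ with $N$ elements. Suppose that the roots $d_1=1,d_2,\dots,d_r$ are integers. Then $\sum d_i=N$, and (2.1) gives $\sum\binom{d_i}2=t$.

For integers $d$ we have $\binom d2\ge d-1$, with equality only for $d=1,2$. Hence $t\ge N-r$, and equality forces $N\le2r-1$. This excludes $C_{r,j}$, where $(N,t)=(r+1+j,\,j)$, and $W_r$, where $(N,t)=(2r,r)$.

For $S_1,S_2,S_3$, the triples $(r,N,t)$ are $(3,7,5)$, $(4,9,6)$ and $(4,12,14)$. By convexity, $\sum\binom{d_i}2$ is smallest at $(1,3,3)$, $(1,2,3,3)$ and $(1,3,4,4)$ respectively. The values there are $6$, $7$ and $15$, which are too large. ∎

Call a signed graph *admissible* if none of its flats is an obstruction. Flats of admissible graphs are admissible. We now have (2)⇒(1)⇒(3)⇒(4) in Theorem A. In particular, **free signed graphs are admissible**.

### Signed graphs

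The *vertices* of $G\subseteq B_n$ are the $n$ coordinates. The *nodes* are the forms $\pm x_i$ and $0$, and we write $\bar u=-u$. A nonzero node also serves as a name for its vertex. To "choose the sign" of a vertex is to choose one of its two nodes.

For distinct nodes, write $u\sim w$ if $u-w\in G$, and denote this element by $uw$. Thus $u\sim w$ if and only if $\bar u\sim\bar w$. A vertex $u$ is *looped* if $u\sim0$, or equivalently $u\sim\bar u$. Cliques of nodes always refer to $\sim$. For a nonzero node $v$, put
$$N(v)=\{w: w\sim v,\ w\ne\bar v\}.$$
The elements $vw$, $w\in N(v)$, are distinct, and they are all the elements involving $v$.

Let $m(u,w)\in\{0,1,2\}$ be the number of edges between two vertices. The pair is *single* if $m=1$ and *double* if $m=2$. A cycle of single edges is *balanced* if signs can be chosen so that all consecutive nodes are related by $\sim$.

We write $G[\,\cdots]$ for an induced subgraph and $G-Q$ for the result of deleting a set $Q$ of vertices. Both are flats. The long lines of $G$ are:

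- the *triangles* $\{uv,vw,wu\}$ on three distinct vertices;
- the graphs $G[u,v]$ with at least three elements.

## 3. Two free extensions and some local rules

A vertex $v$ is *simplicial* if $N(v)$ is a clique. The next lemma is standard.

**Lemma 3.1.** *If $v$ is simplicial and $G-v$ is free (respectively inductively free), then so is $G$, and $\exp G=\exp(G-v)\cup\{|N(v)|\}$.*

*Proof.* Add the elements $vw$ one at a time. On the hyperplane $v=w$, any other element $vw'$ becomes $ww'\in G-v$. So the restriction at every step is $G-v$, and addition applies. ∎

The second extension is modelled on the threshold graphs of [ER]. Let $Q$ be a nonempty set of loopless vertices, and let $K$ be the set of vertices outside $Q$ that have an edge to $Q$. We call $Q$ a *block* if the following hold.

- **(B1)** The vertices of $K$ are looped, and they are doubly joined to each other and to every vertex of $Q$.
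- **(B2)** For suitable signs and a suitable numbering $Q=\{v_1,\dots,v_q\}$, we have $v_i\sim v_j$ for all $i\neq j$. Moreover, the double pairs are *shifted*: if $\{v_i,v_j\}$ is double, $h<i$ and $h\ne j$, then $\{v_h,v_j\}$ is double.

Put $k=|K|$, and let $n_i$ be the number of $h<i$ for which $\{v_h,v_i\}$ is double.

**Lemma 3.2.** *If $Q$ is a block and $G-Q$ is free (respectively inductively free), then so is $G$, and*
$$\exp G=\exp(G-Q)\cup\{2k+q-1\}\cup\{2k+i-2+n_i:2\le i\le q\}.$$

*Proof.* Induct on $q+\sum n_i$. If $n_q=0$, which includes the case $q=1$, then $v_q$ is simplicial with $|N(v_q)|=2k+q-1$. Lemma 3.1 and induction give the result.

Suppose $n_q=j\ge1$. By shiftedness, each of $v_1,\dots,v_j$ is doubly joined to all other vertices of $Q$. In particular $n_2=1$. Let $H=v_j+v_q$. Then $Q$ is a block of $G\setminus\{H\}$, with $n_q$ lowered by one.

The restriction $G^H$ is $G-v_q$ with a loop added at $v_j$. Put $Q'=Q\setminus\{v_j,v_q\}$. In $G^H-Q'$, the vertex $v_j$ is simplicial and contributes the exponent $2k+1$. If $q\geq3$, then $Q'$ is a block of $G^H$ with $k'=k+1$, $q'=q-2$ and $n'_{i-1}=n_i-1$ for $2\le i<q$. Whether or not $Q'$ is empty, we obtain
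$$\exp G^H=\exp(G-Q)\cup\{2k+q-1\}\cup\{2k+i-2+n_i:2\le i<q\}.$$
By induction, $\exp(G\setminus\{H\})$ consists of these numbers and $2k+q-3+j$. Addition finishes the proof. ∎

**Lemma 3.3.** *Let $G$ be admissible. Then every plane of $G$ is free, and the following rules hold.*

- **(R0)** *Let $c_1\sim c_2\sim\dots\sim c_k\sim c_1$, $k\ge3$, be nonzero nodes at distinct vertices. If $c_1\not\sim c_i$ for $2<i<k$, then $c_2\sim c_k$.*
- **(R1)** *If $v$ is loopless, the looped nodes of $N(v)$ form a clique.*
- **(R2)** *If $\{u,v\}$ is a double pair of loopless vertices, then a looped vertex with an edge to $u$ is doubly joined to both $u$ and $v$.*
- **(R3)** *If a loopless vertex is doubly joined to two vertices $u,w$, then $m(u,w)\ge1$.*
- **(R4)** *An unbalanced 3-cycle of single edges has no looped vertex.*
- **(R5)** *If a looped vertex is singly joined to both vertices of a double pair, then both are looped.*

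*Proof.* If (R0) fails, then $c_1$ and a shortest path from $c_2$ to $c_k$ within $\{c_2,\dots,c_k\}$ form an induced cycle for $\sim$ of length at least 4. The differences of its nodes span a flat of type $C_{r,0}$, a contradiction.

The following table lists all connected signed graphs on three vertices $a,b,c$. The first column gives $(m(a,b),m(a,c),m(b,c))$.

| Multiplicities | An obstruction when | Type | In the remaining cases |
|---|---|---|---|
| $(\ge1,\ge1,0)$ | $a$ is loopless and $N(b)$, $N(c)$ both have size $\ge2$ | $C_{3,j}$ | $b$ or $c$ is simplicial |
| $(1,1,1)$, balanced | never | | a loopless vertex is simplicial, or all are looped and simplicial |
| $(1,1,1)$, unbalanced | there are 1, 2 or 3 loops | $C_{3,0}$, $C_{3,1}$, $W_3$ | the forms are independent |
| $(1,1,2)$ | $a$ is looped, and 0 or 1 of $b,c$ is looped | $C_{3,1}$, $W_3$ | $a$ is simplicial |
| $(2,2,1)$ | $a$ is loopless, and 1 or 2 of $b,c$ are looped | $W_3$, $S_1$ | $b$ or $c$ is simplicial if $a$ is looped; otherwise $\{a,b,c\}$ is a block |
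| $(2,2,2)$ | never | | the loopless vertices form a block, or all are looped and simplicial |

The remaining cases are free by Lemmas 3.1 and 3.2. Rules (R3), (R4) and (R5) follow from rows 1, 3 and 4 respectively. A violation of (R2) is an obstruction in row 1, 4 or 5.

For (R1), suppose $u,w\in N(v)$ are distinct and looped, with $u\not\sim w$. They lie at distinct vertices, and $m(u,w)\le1$. If $m(u,w)=0$, we get an obstruction in row 1. If $m(u,w)=1$, we get one in row 3, 4 or 5, according as none, one or both of the pairs at $v$ are double.

Finally, a plane of $G$ spans a plane of $B_n$, which is reducible or of type $A_3$ or $B_3$. In the reducible case it is a product of arrangements of rank at most 2. In type $A_3$ it is graphic on four vertices, and chordal by (R0). In type $B_3$ it is a product or is covered by the table. ∎

Rules (R1) and (R2) have counterparts for nice partitions in [LWZ].

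## 4. Translation along a single edge

Let $e=xy$ be a single edge, so $x\sim y$ and $x\not\sim\bar y$. Put
$$X=N(x)\setminus\{y\},\qquad Y=N(y)\setminus\{x\}.$$
Neither set contains $\pm x$ or $\pm y$. Define the *translate*
$$\tau G=(G-\{x,y\})\ \cup\ \{e\}\ \cup\ \{xw:w\in X\cup Y\}\ \cup\ \{yw:w\in X\cap Y\}.$$
Thus every root string $\{y-w,\ x-w\}$ is compressed towards $x-w$.

Write $G/e$ for the restriction of $G$ to $x=y$, with $y$ eliminated. Then $G/e=\tau G-y$. Call $e$ a *simplicial edge* if it is single and $X\cap Y$ is a clique.

**Proposition 4.1.** *Let $e$ be a single edge, and suppose that every plane of $G$ containing $e$ is free.*

1. *$G$ is free if and only if $\tau G$ is free, and then their exponents agree.*
2. *If $p\in X\setminus Y$ and $q\in Y\setminus X$, then $xp$ and $xq$ are not collinear in $G/e$.*
3. *If $G$ is free, then $G/e$ is free.*
4. *If $e$ is simplicial and $G/e$ is free, then $G$ is free and $\exp G=\exp(G/e)\cup\{|X\cap Y|+1\}$.*

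*Proof.* Let $Z$ be a set of nodes other than $\pm x,\pm y$. Let $a(Z)$ count the unordered pairs $w\sim w'$ of nonzero nodes of $Z$ at distinct vertices. For each vertex $x_i$ other than those of $x$ and $y$, put
$$s_i(Z)=\ell_i+|Z\cap\{0,x_i,-x_i\}|,$$
where $\ell_i=1$ if $x_i$ is looped and $\ell_i=0$ otherwise. Let $\phi$ be the convex function with values $0,0,0,1,3$ at $0,1,2,3,4$, and set
$$f(Z)=a(Z)+\sum_i\phi(s_i(Z)).$$

Sort the long lines according to which of $x,y$ they involve. Since $e$ is single, those involving both are exactly the sets $\{e,xw,yw\}$ with $w\in X\cap Y$. Hence
$$t(G)=t(G-\{x,y\})+|X\cap Y|+f(X)+f(Y).$$
The same formula for $\tau G$ gives
$$t(\tau G)-t(G)=f(X\cup Y)+f(X\cap Y)-f(X)-f(Y).\tag{4.1}$$

The contribution of $a$ to (4.1) is the number of pairs $p\sim q$ of nonzero nodes at distinct vertices with $p\in X\setminus Y$ and $q\in Y\setminus X$. The contribution of each $\phi\circ s_i$ is nonnegative by convexity. It is positive if $s_i(X\cup Y)$ is at least 3 and exceeds both $s_i(X)$ and $s_i(Y)$, because $\phi(3)>2\phi(2)$ and $\phi(4)>2\phi(3)$.

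Thus $t(\tau G)\ge t(G)$. The inequality is strict if (2) fails, whichever kind of long line contains $xp$ and $xq$.

The arrangements $G$ and $\tau G$ have the same size and the same Ziegler restriction $\mathcal Z$ to $e$. By Theorem 2.1 and (2.1),
$$\sigma_2(\mathcal Z)\le b_2(\tau G)-|G|+1\le b_2(G)-|G|+1=\sigma_2(\mathcal Z).$$
So equality holds throughout. This proves (2), and Theorem 2.1 gives (1).

Statement (3) follows because $G/e$ is a flat of $\tau G$. If $e$ is simplicial, then $y$ is a simplicial vertex of $\tau G$ with neighbourhood $\{x\}\cup(X\cap Y)$. So (4) follows from (1) and Lemma 3.1. ∎

In particular, contracting any single edge of a free signed graph preserves freeness. This fails for restriction to a loop: $S_2\cup\{x_4\}$ is free, but its restriction to $x_4=0$ is $W_3$ (compare [DW]).

## 5. Contracting a simplicial edge preserves admissibility

**Proposition 5.1.** *If $G$ is admissible and $e=xy$ is a simplicial edge, then $G/e$ is admissible.*

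*Proof.* Every flat of $G/e$ has the form $G'/e$ for a flat $G'$ of $G$ containing $e$. Such a flat is admissible, and $e$ is simplicial in it. It therefore suffices to show that $F=G/e$ is not itself an obstruction. Suppose that it is.

Partition the set $E$ of elements of $F$ involving $x$ into
$$P=\{xw:w\in X\setminus Y\},\quad J=\{xw:w\in X\cap Y\},\quad R=\{xw:w\in Y\setminus X\}.$$
Under the quotient map $G\setminus\{e\}\to F$, each element of $J$ has two lifts and every other element has one. We record three facts.

- **(a)** $P$ and $R$ are nonempty. Otherwise $G-x$ or $G-y$ would be a copy of $F$.
- **(b)** No element of $P$ is collinear with an element of $R$. This follows from Lemma 3.3 and Proposition 4.1(2).
- **(c)** Any two elements $xw,xw'$ of $J$ lie on a line with the element $ww'\notin E$.

So the collinearity graph on $E$ becomes disconnected when the possibly empty clique $J$ is removed.

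**Sporadic graphs.** The collinearity graph at a vertex is as follows.

- In $S_1$, it is a 4-cycle at $x_1$, and it is complete at $x_2$ and $x_3$.
- In $S_2$, it is a 6-cycle at $x_4$ and a 4-cycle at the other vertices.
- In $S_3$, it is a cone over a 4-cycle at every vertex.

None of these is disconnected by removing a clique. Hence $F$ is a thick circuit or a whirl.

**Setup for the two families.** The matroid of a signed graph is the same over all fields of characteristic other than 2 [Za1]. What remains is a statement about matroids, so we work over $\mathbb F_3$. Angle brackets denote linear span.

Every long line of $F$ has three elements and lifts to a three-element line of $G$. Indeed, by (b) it misses $R$ or $P$, so it lifts to $G-y$ or to $G-x$.

By (c), $J$ lies in one part of the thick circuit or in one long line of the whirl. The only other possibility would be that $J$ consists of the three spokes of $W_3$. But then (c) gives $E=J$, contrary to (a).

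Fix such a part or line $L\supseteq J$. By (c), $|J|\le2$. Let $\Pi$ be the flat of $G$ consisting of $e$ and all lifts of elements of $L$.

**Thick circuits.** Let the parts be $L=L_1,L_2,\dots,L_s$. For $i\ge2$, the part $L_i$ has a unique lift $\tilde L_i$, whose span maps isomorphically onto $U_i$. Let $\tilde\beta_i$ be the vector in this span over $\beta_i$. The sum $U$ of these spans is direct, and
$$U\cap\langle\Pi\rangle=\langle\gamma\rangle,\qquad \gamma=\tilde\beta_2+\dots+\tilde\beta_s .$$
Choose a minimal flat $\Lambda$ of $\Pi$ with $\gamma\in\langle\Lambda\rangle$. Since $(U+\langle\Lambda\rangle)\cap\langle\Pi\rangle=\langle\Lambda\rangle$, the set
$$F'=\Lambda\cup\tilde L_2\cup\dots\cup\tilde L_s$$
is a flat of $G$. We show that it is a thick circuit.

If $\Lambda$ has rank 2, it has at most three elements, since a projective line over $\mathbb F_3$ has four points and one of them is $\gamma$.

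Suppose $\Lambda$ has rank 3. Then $L$ is a triple and $\Lambda=\Pi$. If $J\ne\emptyset$, then $\Pi$ contains two long lines with a common element, and hence four points in general position. The six lines joining four such points cover the projective plane over $\mathbb F_3$, because every vector in $\mathbb F_3^3$ has a zero coordinate or two equal coordinates. This contradicts the minimality of $\Lambda$. So $J=\emptyset$, and $\Lambda$ is a triple together with $e$.

In every case, $\Lambda$ is a direct sum of singletons and at most one triple. By minimality, the components of $\gamma$ in these summands are nonzero, and its component in the triple is not proportional to a member of the triple. Moreover, $\operatorname{rank}\Lambda\ge\operatorname{rank}L$, since $\gamma$ maps to $-\beta_1$. So $F'$ is a thick circuit of rank at least that of $F$, a contradiction.

**Whirls.** Write the long lines as $L_i=\{s_i,\rho_i,s_{i+1}\}$, with $L=L_r$. Lift $L_1,\dots,L_{r-1}$ to lines $\{\tilde s_i,\tilde\rho_i,\tilde s_{i+1}\}$. This notation is consistent because $s_2,\dots,s_{r-1}$ have unique lifts. These lines and $\Pi$ cover $G$. The space $T=\langle\tilde s_1,\dots,\tilde s_r\rangle$ maps isomorphically onto $\langle F\rangle$, and
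$$T\cap\langle\Pi\rangle=\langle\tilde s_1,\tilde s_r\rangle .$$
If $\tilde s_1$ and $\tilde s_r$ are collinear, then the flat $G\cap T$ is a whirl. So they are not collinear, and in particular $J\ne\emptyset$.

Suppose $|J|=1$. Then $\Pi$ is the union of two three-element lines with a common element $c$. One contains $\tilde s_1$, the other contains $\tilde s_r$, and $c\notin T$. Thus $G$ is a whirl or a wheel with spokes $\tilde s_1,\dots,\tilde s_r,c$. In the second case its rim is a flat $C_{r,0}$. Both cases contradict admissibility.

Suppose $J=\{xw,xw'\}$ has two elements. Then $\Pi$ consists of the six differences of the affinely independent nodes $x,y,w,w'$. Rename these nodes $a,b,c,d$ so that the non-collinear pair is $\tilde s_1=a-b$ and $\tilde s_r=c-d$.

The space $U=\langle\tilde\rho_1,\dots,\tilde\rho_{r-1}\rangle$ has codimension one in $T$ and contains no $\tilde s_i$. Eliminating the intermediate spokes shows that some $\gamma=\tilde s_1\pm\tilde s_r$ is a combination of all the $\tilde\rho_i$ with nonzero coefficients. After exchanging $c$ and $d$ if necessary,
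$$\gamma=(a-b)+(c-d)=(a-d)+(c-b).$$
The space $U+\langle a-d,\,c-b\rangle$ meets $T$ in $U$, and it meets $\langle\Pi\rangle$ in $\langle a-d,\,c-b\rangle$. So it cuts out the flat
$$\{\tilde\rho_1,\dots,\tilde\rho_{r-1},\ a-d,\ c-b\}.$$
This is a circuit $C_{r,0}$, the final contradiction. ∎

## 6. A reduction always exists

Throughout this section, **$G$ is admissible and all its proper flats are free**. We use Dirac's theorem [Di]: a chordal graph is either complete or has two nonadjacent vertices whose neighbourhoods are cliques.

For a nonzero node $v$, put
$$\Delta(v)=\{w\in N(v):\bar w\in N(v)\}.$$
This set consists of both nodes of every vertex doubly joined to $v$, together with $0$ if $v$ is looped.

**Lemma 6.1.** *If $\Delta(v)$ is a clique, then $v$ is a simplicial vertex or lies on a simplicial edge.*

*Proof.* It suffices to show that $N(v)$ is chordal under $\sim$. For then either $N(v)$ is a clique, or Dirac's theorem gives $y\in N(v)\setminus\Delta(v)$ whose neighbours in $N(v)$ form a clique. In the latter case $vy$ is a simplicial edge.

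Suppose $Z$ is an induced cycle of length at least 4 in $N(v)$. It meets the clique $\Delta(v)$ in at most two nodes. By (R0), it contains $0$ or a pair $w,\bar w$ with $w\neq0$. It cannot contain both.

The graph $G-v$ is free. By Proposition 4.1(3), any graph obtained from it by deleting vertices and contracting single edges is free, and so obeys Lemma 3.3.

*Case 1: $Z=(0,u_1,\dots,u_k)$ with $k\ge3$.* The $u_i$ lie at distinct vertices and form an induced path for $\sim$. Its ends are looped and its interior is loopless. While $k\ge4$ and $u_2u_3$ is single, contract this edge in $G-v$. This shortens the path and preserves its stated properties.

If we reach $k=3$, then (R1) gives $u_1\sim u_3$. Otherwise we reach a double pair $\{u_2,u_3\}$ of loopless vertices, and (R2) gives $u_1\sim u_3$. Both conclusions contradict the path being induced.

*Case 2: $Z=(w,u_1,\dots,u_k,\bar w)$ with $k\ge2$.* Here $w$ is looped and doubly joined to $v$. The $u_i$ lie at distinct vertices, each singly joined to $v$. The only edges between the vertex $w$ and these vertices are $w-u_1$ and $w+u_k$.

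Suppose that no relation $u_i\sim\bar u_j$ holds with $i<j$. Then $G[w,u_1,\dots,u_k]$ is an unbalanced cycle of single edges with at least one loop. Contracting it to a 3-cycle contradicts (R4).

So $u_i\sim\bar u_j$ for some $i<j$. Applying (R0) to the cycle $(w,u_1,\dots,u_i,\bar u_j,\dots,\bar u_k)$ gives $u_1\sim\bar u_k$.

If $k=2$, then $\{u_1,u_2\}$ is double. By (R5) applied to $w,u_1,u_2$, both $u_1$ and $u_2$ are looped. By (R5) applied to $u_1,v,w$, so is $v$. Then $G[v,w,u_1,u_2]$ is $S_3$, a contradiction.

If $k\ge3$, then $v,u_1,u_k$ form an unbalanced 3-cycle of single edges, so they are loopless by (R4). Then $G[v,w,u_1,u_k]$ is a whirl, with
$$\text{spokes } v-w,\ v+w,\ w+u_k,\ w-u_1\quad\text{and rim } w,\ v-u_k,\ u_1+u_k,\ v-u_1 .$$
This is again a contradiction. ∎

**Lemma 6.2.** *Let $a,b,c,d$ be distinct loopless vertices. Suppose $\{a,b\}$ and $\{c,d\}$ are double, while $\{a,c\}$ and $\{b,d\}$ are not. Then there is no edge between $\{a,b\}$ and $\{c,d\}$.*

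*Proof.* Suppose there is such an edge. In each of three cases we find an obstruction.

*Case 1: $m(a,d)\ge1$ and $m(b,c)\ge1$.* Consider the following conditions on the signs:
$$a\sim d,\qquad b\sim c,\qquad a\not\sim c,\qquad b\not\sim d .$$
Each either holds automatically or prescribes the relative sign of one pair. The four pairs form a 4-cycle, so any three conditions can be met together. By (R0), all four cannot.

Hence all four pairs are single, and we may take $a\sim d$, $b\sim c$, $a\sim\bar c$ and $b\sim d$. Then $G[a,b,c,d]$ is a whirl with spokes $a-d,\ b-d,\ b-c,\ a+c$ and rim $a\pm b,\ c\pm d$.

By symmetry, we may now assume that $m(a,d)=0$.

*Case 2: $m(b,c)=2$.* By (R3), the pairs $\{a,c\}$ and $\{b,d\}$ are single. Choose signs with $a\sim c$ and $b\sim d$. We get a whirl with spokes $b-c,\ b-d,\ b+c,\ a-c$ and rim $a\pm b,\ c\pm d$.

*Case 3: $m(b,c)\le1$.* Case 1, with $c$ and $d$ exchanged, shows that $\{a,c\}$ and $\{b,d\}$ do not both carry an edge. So between the two double pairs there is either one edge, or two edges with a common end. After renaming, these are $a-c$ alone, or $a-c$ and $a-d$. The identity
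$$(a+b)+(a-b)-(c+d)=2(a-c)+(c-d)$$
shows that $G[a,b,c,d]$ is $C_{4,0}$ in the first case and $C_{4,1}$ in the second. ∎

**Proposition 6.3.** *If $G$ has at least one vertex, it has a simplicial vertex, a simplicial edge, or a block.*

*Proof.* By Lemma 6.1, we may assume that no $\Delta(v)$ is a clique. Let $\Gamma$ be the ordinary graph whose edges are the double pairs of $G$.

The graph $\Gamma$ is chordal. Indeed, on an induced cycle $c_1,\dots,c_k$ with $k\ge4$, we could choose signs so that $c_1\not\sim c_i$ for $2<i<k$ and $c_2\not\sim c_k$. This contradicts (R0).

If every vertex were looped, a vertex $v$ whose $\Gamma$-neighbourhood is complete would have $\Delta(v)$ a clique. So there is a loopless vertex. Let $Q$ be a connected component of the subgraph of $G$ induced on the loopless vertices. We show that $Q$ is a block.

By (R1), each $v\in Q$ is doubly joined to a loopless vertex, since otherwise $\Delta(v)$ would be a clique. So $\Gamma[Q]$ has no isolated vertices. By Lemma 6.2, no edge of $G$ joins two components of $\Gamma[Q]$, and hence $\Gamma[Q]$ is connected.

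The vertices outside $Q$ with an edge to $Q$ are looped. Applying (R2) along paths in $\Gamma[Q]$ shows that they are doubly joined to all of $Q$. By (R1), they are then doubly joined to each other. This proves (B1).

Lemma 6.2 also shows that $\Gamma[Q]$ has no induced path on four vertices, so its diameter is at most 2. By (R3), any two vertices of $Q$ are joined by an edge of $G$. Lemma 6.2 now says that, for any $a,d\in Q$, their $\Gamma$-neighbourhoods in $Q\setminus\{a,d\}$ are nested.

Number $Q=\{v_1,\dots,v_q\}$ by nonincreasing degree in $\Gamma[Q]$. The double pairs are then shifted. Since there are no isolated vertices, $v_1$ is doubly joined to all the others.

Choose signs so that $v_i\sim v_q$ for all $i<q$. Suppose $v_i\not\sim v_j$ for some $i<j<q$. Then $\{v_i,v_j\}$ is single, and by shiftedness so are $\{v_i,v_q\}$ and $\{v_j,v_q\}$. Taking $(x_1,x_2,x_3,x_4)=(v_i,v_j,\bar v_q,v_1)$ exhibits $S_2$ as a flat, a contradiction. This proves (B2). ∎

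## 7. Proofs of the main results

**Proof of Theorem A.** Only (4)⇒(2) remains. Induct on the number of elements of the admissible graph $G$. We may assume that $G$ is nonempty and has no unused vertices. Its proper flats are admissible, hence inductively free, so Proposition 6.3 applies.

If $G$ has a simplicial vertex or a block, then it is inductively free by Lemma 3.1 or Lemma 3.2.

Otherwise $G$ has a simplicial edge $e$. By Proposition 5.1, $G/e$ is admissible, hence inductively free. The planes of $G$ are free by Lemma 3.3. Proposition 4.1(4) now shows that $G$ is free, with $\exp(G/e)\subseteq\exp G$.

By addition–deletion, $G\setminus\{e\}$ is free and its exponents contain $\exp(G/e)$. Being free, it is admissible, and so it is inductively free by induction. Therefore $G$ is inductively free. ∎

**Proof of Corollary B.** The localization, factorization and addition theorems hold over every field. If $\mathcal A$ is free, then $G$ satisfies (3), so $G$ is free. If $G$ is free, then it is inductively free, and hence so is $\mathcal A$. ∎

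**Proof of Corollary C.** Repeat the following steps while a vertex remains.

1. If some plane is not free, answer "not free".
2. Delete a simplicial vertex, delete a block, or contract a simplicial edge. If none exists, answer "not free".

If no vertex remains, answer "free".

Each reduction lowers the number of vertices. By Lemmas 3.1 and 3.2 and Proposition 4.1, it preserves both freeness and non-freeness, and it changes the exponents by an explicit formula. By Proposition 6.3, a free graph always admits a reduction.

There are polynomially many planes, each with at most nine elements. A block must be a component of the loopless vertices. Condition (B2) is tested by sorting by degree and checking that the single edges can all be made positive. So every step takes polynomial time. ∎

**Example.** Let $G\subset D_5$ consist of $x_i\pm x_j$ for $1\le i<j\le3$, together with
$$x_4-x_1,\quad x_4-x_2,\quad x_4-x_3,\quad x_5+x_1,\quad x_5-x_2,\quad x_5-x_3,\quad x_4-x_5 .$$
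It has no loops and contains an unbalanced 3-cycle of single edges. So the criteria of [ER], [STT] and [TT] do not apply, even after sign changes. The edge $x_4-x_5$ is simplicial with $X\cap Y=\{x_2,x_3\}$, and the planes through it are free. Its contraction is a block with $k=0$ and $(n_2,n_3,n_4)=(1,2,1)$. Hence $G$ is free with exponents $(1,3,3,3,3)$.

**Proposition 7.1.** *The matroids of the non-free signed graphs whose proper flats are all free are exactly $C_{r,0}$, $C_{r,1}$, $C_{r,2}$ and $W_r$ for $r\ge3$, and those of $S_1,S_2,S_3$.*

*Proof.* By Theorem A, such a graph is an obstruction. Conversely, the proper flats of every obstruction are free. A proper flat of a thick circuit is a direct sum of points and lines. A proper flat of a whirl omits a rim element, so it is a flat of the graphic arrangement of a fan, which is chordal. The graph $S_1$ has rank 3. The graphs $S_2$ and $S_3$ have rank 4, satisfy (R0), and contain none of the obstructions in the table, so their planes are free.

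An unbalanced $r$-cycle with all its loops realizes $W_r$. The forms $x_1+x_2$, $x_{r-1}+x_r$ and $x_i-x_{i+1}$ for $1\le i<r$, together with $j$ of the two loops $x_1,x_r$, realize $C_{r,j}$ for $j\le2$.

It remains to exclude $j\ge3$. Let each part of a thick circuit give weight $\frac12$ to each coordinate occurring in its $\beta_i$, and weight 1 to each other coordinate that the part involves. Since $\sum\beta_i=0$, every coordinate used receives total weight at least 1. A singleton gives out at most 1. A triple gives out at most $\frac32$, because for a triangle $\beta_i$ involves all three coordinates. Hence $r\le(r+1-2j)+\frac32j$, so $j\le2$. ∎
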